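# Recognition of Seifert fibered spaces is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a triangulated compact orientable 3-manifold is Seifert fibered is in NP, whether or not the manifold has boundary, and that its Seifert data can be certified as well. The new case is that of closed manifolds over hyperbolic base orbifolds, including the small Seifert fibered spaces. Outside a finite list of base orbifolds, we show that every triangulation of such a manifold has a refinement of polynomial size in which a regular fiber is simplicial. As an application, hyperbolicity of closed irreducible 3-manifolds is in coNP.

## 1. Introduction

Geometrisation gives an algorithm to decide whether two triangulated 3-manifolds are homeomorphic, but the best known bound on its running time is a tower of exponentials of bounded height [Ku]. Jackson [J1] asked whether this problem is in NP, and proposed starting with the geometric pieces. She dealt with Seifert fibered spaces whose boundary is non-empty. We remove the hypothesis on the boundary.

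The problem *Seifert fibered space recognition* takes a triangulation of a compact orientable 3-manifold, possibly closed, and asks whether the manifold has a Seifert fibration.

**Theorem 1.1.** *Seifert fibered space recognition is in NP.*

The certificate also identifies the manifold. The *naming* problem takes a triangulated Seifert fibered space and a set of Seifert data, and asks whether they describe the same manifold.

**Theorem 1.2.** *Every triangulated Seifert fibered space has Seifert data of polynomial size that can be certified in polynomial time. Consequently the naming problem, and the homeomorphism problem for pairs of triangulated Seifert fibered spaces, are in NP ∩ coNP.*

Several closed cases were known. Recognition of $S^3$ is in NP by Ivanov and Schleimer [Iv, Sch], and Ivanov also treated $S^1\times S^2$. Lackenby and Schleimer [LS] certified and named the elliptic manifolds. Jackson's thesis [J3, §4.2] places recognition of closed Euclidean and Nil manifolds in NP. More recently, Baroni [Ba] showed that fibering over the circle is in NP.

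To our knowledge, the problem was open for the two remaining Seifert geometries, $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{SL}}_2$. The hardest of these manifolds are the small ones, which fiber over a sphere with three cone points. Li [Li] and Rubinstein [Ru] gave algorithms to recognise them, but not polynomial certificates. They contain no essential torus to cut along. Their multiplicities can be exponential in the size of the triangulation, so we cannot in general pass to a toroidal cover either.

Our certificate exhibits a fiber, drills it out, and applies Jackson's theorem. A *band* in a Seifert fibered space is an embedded annulus that is a union of regular fibers. Call a hyperbolic 2-orbifold *exceptional* if it is a sphere with three cone points, all of order less than $20000$. There are finitely many of these.

**Theorem 1.3.** *There is a polynomial $P$ with the following property. Let $M$ be a closed Seifert fibered space whose base orbifold is hyperbolic and not exceptional, and let $\mathcal T$ be a triangulation of $M$ with $t$ tetrahedra. Then some Seifert fibration of $M$ has a band that is a subcomplex of a refinement of $\mathcal T$ with at most $P(t)$ tetrahedra.*

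Haraway and Hoffman [HH] showed how to certify that a cusped 3-manifold is not hyperbolic. Theorem 1.1 supplies the step needed to do the same for closed manifolds.

**Corollary 1.4.** *Among closed orientable irreducible 3-manifolds, hyperbolicity is in coNP. If 3-sphere recognition is in coNP, then irreducibility need not be assumed.*

Zentner [Ze] proved the hypothesis on the 3-sphere assuming the generalised Riemann hypothesis. Baldwin and Sivek [BS] derive it from the quasi-Riemann hypothesis for Dedekind zeta functions, of which they report that a formalised proof has been announced. Theorems 1.1–1.3 use neither hypothesis. We do not show that Seifert fibered space recognition is in coNP.

Section 2 collects background. In Section 3 we find a short band whenever a suitable Seifert fibered submanifold has normal boundary. The strategy of certifying a manifold by a short curve comes from Lackenby–Schleimer [LS] and Jackson [J1, J2], and Lemma 3.2 is a version of Lackenby's enlargement of parallelity bundles [L1].

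Section 4 contains the main new argument. In a small Seifert fibered space we put a singular vertical torus into normal form, with no bound on its weight, and find an essential knot of linear length in its complement. Studying such tori through the intersection pattern of their lifts goes back to Scott [S2] and was used by Li [Li]. Our normalisation is an elementary substitute for the least area theory of [FHS, JR].

In Section 5 we show that this knot is a satellite of a fiber, and deduce Theorem 1.3. Section 6 gives the certificates. There the exceptional and Euclidean bases are handled with covers of bounded degree, as the platonic manifolds are in [LS].

## 2. Background and conventions

We work in the PL category. Input manifolds are compact, connected and orientable.

### 2.1. Triangulations and refinements

Two barycentric subdivisions cost only a constant factor, so we take triangulations to be simplicial. We write $\mathcal T^k$ for the $k$-skeleton of $\mathcal T$, and $t$ for its number of tetrahedra. "Polynomial" means bounded by a universal polynomial in $t$.

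**Definition 2.1.** A *refinement* of $\mathcal T$ is a triangulation of the same manifold in which every simplex of $\mathcal T$ is a subcomplex. A subset of the manifold is *short* if it is isotopic to a subcomplex of a refinement of polynomial size.

To certify a refinement, list the subcomplex corresponding to each simplex of $\mathcal T$, and certify that it is a ball with the correct boundary. This is possible because 3-ball recognition is in NP [Iv, Sch]. Coning then gives a homeomorphism between the two triangulated manifolds.

Suppose the simplices of $\mathcal T$ are subcomplexes of a regular cell decomposition with $n$ cells. Its barycentric subdivision is a refinement with at most $n^4$ tetrahedra. In particular, a curve in $\mathcal T^2$ that crosses the triangles in polynomially many arcs is short. So is an annulus in $\mathcal T^2$ that crosses them in polynomially many rectangles.

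### 2.2. Seifert fibered spaces

Let $M$ be an oriented Seifert fibered space. Remove fibered neighbourhoods of the singular fibers and of at least one regular fiber, and choose a section of what remains. Let $d_i$ be the boundary curves of the section and $h$ the fiber, with $(d_i,h)$ positively oriented. Write the meridians of the removed solid tori as $\alpha_id_i+\beta_ih$, with $\alpha_i>0$.

The *Seifert data* consists of the underlying surface $B$ of the base, the non-zero invariants $\beta_i/\alpha_i\in\mathbb Q/\mathbb Z$, and, if $M$ is closed, the Euler number $e=\sum\beta_i/\alpha_i\in\mathbb Q$. Reversing the orientation negates the invariants and $e$.

We use the following standard facts; see [S1] and [Ma, Ch. 10].

* **(S1)** Suppose the base orbifold has $\chi<0$. Then $M$ is irreducible and $\partial$-irreducible, and $\pi_1M$ is not virtually abelian. Incompressible tori and essential annuli are isotopic to vertical ones. The fibration is unique up to isomorphism, and its slope on each boundary torus is determined. The fibration of a closed Nil manifold is also unique up to isomorphism.
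* **(S2)** Pulling back along a degree $d$ cover of the base multiplies $e$ by $d$. A cone point of order $m$ lying over one with invariant $\beta/\alpha$ has invariant $\beta/m$.
* **(S3)** If a finite regular cover of a closed manifold is Seifert fibered over a Euclidean or hyperbolic orbifold, then the manifold is Seifert fibered with the same geometry [MS].
* **(S4)** Whether two sets of Seifert data give homeomorphic manifolds can be decided in polynomial time. For manifolds other than lens spaces see [J1, §2.3]. For lens spaces, compute the coefficients and apply Reidemeister's classification.

### 2.3. Known certificates

Homology groups can be computed in polynomial time. We also use the following results.

**Theorem 2.2.**

1. *[J1] Every triangulated Seifert fibered space with non-empty boundary has Seifert data of polynomial size. Given a triangulation and Seifert data with non-empty boundary, the assertion that they describe homeomorphic manifolds has a polynomial certificate.*
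2. *[LS, Iv] Recognition of elliptic manifolds is in NP, and Seifert data for them can be certified in polynomial time. Recognition of $S^1\times S^2$ is in NP.*
3. *[JT, HLP] A closed reducible triangulated manifold contains an essential normal sphere of weight $2^{O(t)}$. A closed irreducible one that contains an incompressible torus contains an incompressible normal torus of weight $2^{O(t)}$.*
4. *[AHT], [HH, Proposition 13] Given a normal surface of weight $w$ as a vector, we can check that it is a sphere or torus, and if so triangulate its exterior, in time polynomial in $t$ and $\log w$.*
5. *[L2] Deciding whether a 3-manifold has incompressible boundary is in NP.*

## 3. Short bands from normal tori

In this section $M$ is closed and $\mathcal T$ is a triangulation of it. We fix a connected submanifold $Y\subset M$ whose boundary is a non-empty normal surface, of arbitrary weight. We assume that $Y$ is Seifert fibered over an orbifold with $\chi<0$.

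**Proposition 3.1.** *Some band of $Y$ is short in $M$.*

### 3.1. Removing the parallel pieces

The surface $\partial Y$ cuts the tetrahedra into pieces. A piece is *parallel* if it lies between two normal discs of the same type. Each tetrahedron has at most six other pieces.

The parallel pieces of $Y$ form an $I$-bundle over a 2-complex. The other pieces meet this bundle over a subgraph, away from which the 2-complex is a surface. Delete an open regular neighbourhood of the subgraph, and let $\mathcal B$ be the bundle over what remains. Then $\mathcal B\cap\partial Y$ is the horizontal boundary of $\mathcal B$, and the vertical boundary $\partial_v\mathcal B$ consists of annuli properly embedded in $Y$. Let $G$ be the closure of $Y-\mathcal B$.

A non-parallel piece contains boundedly many segments of edges, and each such segment lies in at most $t$ pieces. So $O(t^2)$ pieces of $Y$ meet $G$. Cut the tetrahedra along the normal discs bounding these pieces and along $\partial_v\mathcal B$, and subdivide. This gives a refinement $\mathcal T_1$ of polynomial size in which $G$ and $\partial_v\mathcal B$ are subcomplexes. Its 2-skeleton contains a neighbourhood of $G\cap\partial Y$ in $\partial Y$.

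**Lemma 3.2.** *Suppose no component of $\partial_v\mathcal B$ is essential in $Y$. Then $Y$ is isotopic to a submanifold $Y'$ obtained from a component $G_0$ of $G$ by attaching 2-handles along components of $\partial_v\mathcal B$. The end discs of these handles lie in $\partial Y$.*

*Proof.* Each component $A$ of $\partial_v\mathcal B$ cuts off a submanifold $P_A$ of one of three kinds.

(i) If the core of $A$ is non-trivial in $\pi_1Y$, then $A$ is boundary parallel. Let $P_A$ be the solid torus between $A$ and $\partial Y$.

Otherwise the curves of $\partial A$ bound discs $D_0,D_1\subset\partial Y$.

(ii) If the discs are disjoint, then $A\cup D_0\cup D_1$ bounds a ball $P_A$. This is a 2-handle attached along $A$.

(iii) If $D_0\subset D_1$, make the disc $A\cup D_0$ properly embedded by pushing $D_0$ across a collar $D_0\times I$. Together with $D_1$ it bounds a ball $Q$. Let $P_A$ be the closure of $Q-(D_0\times I)$. Both $Y$ and $\overline{Y-P_A}$ are obtained from $\overline{Y-Q}$ by attaching a ball along a disc.

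In cases (i) and (iii), $Y$ can be isotoped within itself onto $\overline{Y-P_A}$. In every case $\pi_1P_A$ has cyclic image in $\pi_1Y$, while $\pi_1(\overline{Y-P_A})$ surjects onto $\pi_1Y$. Hence no $P_A$ contains the complement of another, and so any two are nested or disjoint.

Let $G_0$ be the closure of the complement of the maximal $P_A$. It is a component of $G$ or of $\mathcal B$. Remove from $Y$, one at a time, the maximal $P_A$ of kinds (i) and (iii). Each removal is realised by an isotopy and leaves the kinds of the others unchanged. The result $Y'$ is $G_0$ with 2-handles attached.

Finally, $\pi_1G_0$ surjects onto $\pi_1Y$. If $G_0$ were a component of $\mathcal B$, then a subgroup of index at most two in $\pi_1Y$ would be carried by a torus of $\partial Y$. This contradicts (S1). ∎

### 3.2. A short curve on a vertical annulus

**Lemma 3.3.** *Let $Y'$ be a Seifert fibered space with non-empty boundary over an orbifold with $\chi<0$. Suppose it has a regular cell decomposition with $n$ cells. Then a band is isotopic into the 2-skeleton so that it crosses the 2-cells in at most $4n^4$ rectangles.*

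*Proof.* Take an essential vertical annulus $A$. Isotope it to minimise first the number of points of $\partial A$ on the 1-skeleton, and then the number of points of $A$ on the 1-skeleton. By incompressibility and irreducibility we may assume that it meets 2-cells in arcs and 3-cells in discs.

Let $\widehat Y$ be the cover of $Y'$ corresponding to the fiber subgroup. It is a circle bundle over the universal cover $\widetilde B$ of the base. The lifts of $A$ lie over disjoint arcs, each joining two different boundary lines of $\widetilde B$.

Consider a segment of a boundary 1-cell between consecutive points of $\partial A$. By the first minimisation it spans an annulus of $\partial Y'-\partial A$. Its lifts therefore join distinct, neighbouring lifts of $A$.

It follows that each disc of $A$ meets each 1-cell at most once. Otherwise take an innermost pair of points of one disc on one 1-cell. The segment between them is not in $\partial Y'$, by the previous paragraph. So an isotopy across it lowers the second count without changing the first.

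Fix a lift $\widehat A$ and a side of it. Each of its two boundary circles has a neighbouring lift on that side, along $\partial\widehat Y$. If the two neighbours coincide, then the adjacent region of $\widetilde B$ is a rectangle. This cannot happen on both sides, since $\widetilde B$ would then be a strip of rectangles and $\chi$ would be zero. Choose a side on which the neighbours differ.

From each point of $\widehat A$ on a 1-cell, follow the 1-cell to the chosen side. If we reach a lift of $A$ before reaching a 0-cell, colour the point with that lift. Coloured points on the two boundary circles of $\widehat A$ have different colours.

Call an arc of $\widehat A$ *good* if, on the chosen side, it cobounds a rectangle in its 2-cell with an adjacent parallel arc. Call a disc good if all its arcs are good. All the vertices of a good disc are coloured, with the same colour. Hence no path across $\widehat A$ lies in the good discs. The union of the other discs therefore contains an essential simple closed curve $K$ made of their arcs.

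In a 2-cell the arcs fall into at most $n^2$ parallel families, and only the outermost arcs of a family can fail to be good. As $\widehat A$ projects homeomorphically to $A$, at most $2n^3$ arcs and $4n^3$ discs are not good. Each disc has at most $n$ arcs, so $K$ has at most $4n^4$.

The curve $K$ is isotopic in $A$ to a regular fiber. Thickening it transversely to $A$, within the 2-skeleton, gives the band. ∎

*Proof of Proposition 3.1.* If a component of $\partial_v\mathcal B$ is essential, then it is isotopic to a band by (S1), and it is a subcomplex of $\mathcal T_1$.

Otherwise take $Y'$ from Lemma 3.2. Decompose it into the simplices of $\mathcal T_1$ in $G_0$, together with two 2-cells and one 3-cell for each 2-handle. There are polynomially many cells. The band given by Lemma 3.3 lies in $\mathcal T_1^2$, except for disjoint rectangles in the end discs of the handles.

In each end disc $D$, push these rectangles away from a point that they miss, into a thin collar of $\partial D$ in $D$. This collar lies in $\mathcal T_1^2$. Each rectangle now runs parallel to an arc of $\partial D$, so it crosses polynomially many triangles. The band is therefore short. ∎

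## 4. A short knot disjoint from a singular vertical torus

In this section $M$ is a closed Seifert fibered space over a hyperbolic orbifold $S^2(p,q,r)$, where $p\le q\le r$ and $r\ge20000$.

**Proposition 4.1.** *For any triangulation $\mathcal T$ of $M$, there is a homotopically non-trivial knot $K\subset\mathcal T^2$ that crosses the triangles in at most $98t$ arcs, and a $\pi_1$-injective map from the torus to $M$ whose image misses $K$.*

The idea is to measure how the lifts of the torus wind around a singular fiber of multiplicity $r$. This gives a cocycle dual to that fiber. We show that its support meets each triangle in at most seven pieces, however large the torus is.

Let $\Delta=\pi_1M/\langle h\rangle$ be the triangle group, acting on $\mathbb H^2$. Let $\widehat M$ be the cover of $M$ corresponding to $\langle h\rangle$, with lifted triangulation $\widehat{\mathcal T}$. The group $\Delta$ acts freely on $\widehat M$, and there is an equivariant circle bundle $\pi\colon\widehat M\to\mathbb H^2$. Let $\mathcal X\subset\mathbb H^2$ be the preimage of a cone point of order $r$.

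### 4.1. Lines and walls

**Lemma 4.2.** *There is a hyperbolic element of $\Delta$ such that the orbit $\mathcal L$ of its oriented axis $\ell_0$ has the following properties.*

1. *Every line of $\mathcal L$ is at distance greater than $5$ from $\mathcal X$.*
2. *Every component of $\mathbb H^2-\bigcup\mathcal L$ is bounded and contains at most one point of $\mathcal X$.*

*Proof.* Take a triangle with angles $\pi/p,\pi/q,\pi/r$ in the tiling associated with $\Delta$. Its sides are not concurrent, so the product of the three reflections in them is a glide reflection and not a reflection. The inradius of a hyperbolic triangle is less than $\frac12\log3$, so each reflection moves the incentre by less than $\log 3$. The square of the product is thus a hyperbolic element of $\Delta$ with translation length less than $6\log3<7$.

Let $a$ be the altitude from the vertex with angle $\pi/r$. Since $q\ge3$, right-angled trigonometry gives
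$$\cosh a\ \ge\ \frac{\cos(\pi/q)}{\sin(\pi/r)}\ \ge\ \frac r{2\pi},$$
so $a>8.5$. The stars of the points of $\mathcal X$ in the tiling have disjoint interiors, so these points are more than $17$ apart. A point $x\in\mathcal X$ at distance $d$ from a line of $\mathcal L$ is moved less than $2d+7$ by the corresponding translation. This proves (1).

For (2), take an invariant regular neighbourhood of $\bigcup\mathcal L$ whose boundary misses the cone points. That boundary projects to simple closed curves in $S^2(p,q,r)$, each of which bounds a disc with at most one cone point. So its components are compact.

A component $U$ of $\mathbb H^2-\bigcup\mathcal L$ is convex. Removing the neighbourhood from it leaves a simply connected surface with a compact boundary component, which must be a disc. Thus $U$ is bounded. Its stabiliser is then finite, and cannot contain rotations about two different points. ∎

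Say that two elements of $\mathcal L$ *cross* if they are distinct and have a common point. This includes the possibility that they are the same line with opposite orientations.

Let $A\le\Delta$ be the stabiliser of the oriented line $\ell_0$. It is infinite cyclic, and $N=\widehat M/A$ is homeomorphic to $T^2\times\mathbb R$. Consider tori $F\subset N$ that are isotopic to $\pi^{-1}(\ell_0)/A$ and transverse to the triangulation. Any such torus maps $\pi_1$-injectively to $M$. Its preimage in $\widehat M$ is an annulus $P_{\ell_0}$, and we call the annuli $P_{g\ell_0}=gP_{\ell_0}$ the *walls*.

We say that $F$ is *admissible* if
$$P_\ell\cap P_{\ell'}\cap\widehat{\mathcal T}^2=\emptyset\qquad\text{whenever }\ell\cap\ell'=\emptyset.$$
We place no condition on the walls of crossing lines. The distance between disjoint lines of $\mathcal L$ is bounded below, so a small perturbation of $\pi^{-1}(\ell_0)/A$ is admissible.

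**Lemma 4.3.** *Some admissible torus is normal.*

*Proof.* Take an admissible $F$ with the fewest points on the 1-skeleton of $N$. Compress it along discs in triangles and inside tetrahedra, discarding spheres, until it meets triangles in arcs and tetrahedra in discs. This preserves its isotopy class, as $F$ is incompressible and $N$ is irreducible. It only deletes parts of the intersection with the 2-skeleton, so $F$ remains admissible and minimal.

Suppose that, for some tetrahedron $\sigma$ of $\widehat{\mathcal T}$, a curve $c$ of $P_\ell\cap\partial\sigma$ meets an edge twice. Among all walls and all such curves in $\partial\sigma$, choose $\ell$, $c$ and the two points so that the segment $s$ between them is minimal under inclusion.

A curve in $\partial\sigma$ that is disjoint from $c$ has both ends of $s$ on the same side. It therefore meets $s$ an even number of times, and so not at all by minimality. Thus the interior of $s$ misses $P_\ell$, and $s$ misses $P_{\ell'}$ for every line $\ell'$ disjoint from $\ell$.

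There is a disc in $\sigma$ bounded by $s$ and an arc in the disc of $P_\ell$ that $c$ bounds, with interior disjoint from $P_\ell$. Isotope $F$ across its image in $N$. This removes two points of $F$ from the 1-skeleton.

Any new points of $P_\ell\cap\widehat{\mathcal T}^2$ lie arbitrarily near the $A$-translates of $s$. The $\Delta$-translates of $s$ lie in distinct edges, since $\Delta$ acts freely. So the new torus is admissible, contradicting minimality. ∎

Fix a normal admissible $F$. After a normal isotopy, the walls meet each triangle in straight arcs, which we call *chords*, and distinct walls meet the edges in distinct points. Chords belonging to equal or disjoint lines are still disjoint. The chords cut $\widehat{\mathcal T}^2$ into a locally finite complex of convex polygons.

### 4.2. Directions

Set $\epsilon=\pi/100$, and fix $x\in\mathcal X$. For $\ell\in\mathcal L$, let $H_\ell$ be the closed half-plane bounded by $\ell$ that does not contain $x$. Let $\theta_\ell\in\mathbb R/2\pi\mathbb Z$ be the direction from $x$ of the nearest point of $\ell$. Since $\arcsin(1/\cosh5)<\epsilon/2$, every point of $H_\ell$ has direction within $\epsilon/2$ of $\theta_\ell$. We write $|\cdot|$ for distance in $\mathbb R/2\pi\mathbb Z$.

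Each wall separates $\widehat M$. Let $W_\ell$ be the part of $\widehat{\mathcal T}^2$ that lies on $P_\ell$ or on the side of it corresponding to $H_\ell$. It agrees with $\pi^{-1}(H_\ell)\cap\widehat{\mathcal T}^2$ outside a neighbourhood of $\pi^{-1}(\ell)$ whose radius is independent of $\ell$.

Suppose $H_\ell$ and $H_{\ell'}$ are disjoint. The graph $P_{\ell'}\cap\widehat{\mathcal T}^2$ is connected and misses $P_\ell$. As the two lines diverge, it has points outside $W_\ell$, so it misses $W_\ell$. The same holds with the roles exchanged. Hence $W_\ell\cap W_{\ell'}$ is a proper open and closed subset of $\widehat{\mathcal T}^2$, and is empty. We conclude:
$$\text{if }\ell\cap\ell'\ne\emptyset\text{ or }W_\ell\cap W_{\ell'}\neq\emptyset,\text{ then }|\theta_\ell-\theta_{\ell'}|\le\epsilon.\tag{4.1}$$

Define
$$V=V_x=\widehat{\mathcal T}^2-\bigcup_{\ell\in\mathcal L}W_\ell .$$
By Lemma 4.2(2), any two points of $\mathcal X$ are separated by a line. So the sets $V_x$ are pairwise disjoint, and $\Delta$ permutes them.

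By the same lemma, every ray from $x$ crosses a line. Finitely many of the open intervals at infinity of the $H_\ell$ therefore cover the circle. It follows that every $z\in\widehat{\mathcal T}^2$ that is sufficiently far out satisfies $z\in W_\ell$ and $\pi(z)\in H_\ell$ for some $\ell$. In particular, $V$ is bounded.

There is a continuous map $\theta\colon\widehat{\mathcal T}^2-V\to\mathbb R/2\pi\mathbb Z$ with
$$|\theta(z)-\theta_\ell|\le\epsilon\qquad\text{whenever }z\in W_\ell .\tag{4.2}$$
To construct it, triangulate the complex of polygons. Give each vertex outside $V$ the value $\theta_\ell$ for some $W_\ell$ containing it, and extend linearly using (4.1). Far from $x$, the value $\theta(z)$ is within $2\epsilon$ of the direction of $\pi(z)$.

A *tile* is a polygon of the complex whose interior lies in $V$. A *segment* is a 1-cell whose interior lies in $V$; it is contained in an edge of $\widehat{\mathcal T}$. A *region* is a component of $V\cap\partial\sigma$, for a specified tetrahedron $\sigma$. Each tile belongs to two regions, one for each adjacent tetrahedron.

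**Lemma 4.4.** *A region $X$ has at most four tiles. The integral of $d\theta$ along any path in the frontier of $X$ has absolute value at most $12\epsilon$, and its integral over any cycle in the frontier is zero.*

*Proof.* Two tiles in the same face of $\sigma$ are separated there by a chord. The normal curve in $\partial\sigma$ containing this chord meets the face only once, so it separates the tiles in $\partial\sigma$. Thus $X$ has at most one tile in each face.

To each normal curve that meets the frontier of $X$, assign a vertex of $\sigma$ that it separates from $X$. Two curves with the same vertex must intersect, as otherwise one would separate the other from $X$. By admissibility their lines then have a common point.

By (4.1) and (4.2), $\theta$ maps the frontier into a union of four intervals, each of length $3\epsilon$. Both claims about $d\theta$ follow. ∎

### 4.3. Wide and narrow segments

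Let $s$ be an oriented segment that contains no vertex of $\widehat{\mathcal T}$, running from $z_-$ to $z_+$. Continue along its edge past $z_+$. Let $z_1=z_+,z_2,\dots$ be the points at which we meet walls, and let $\ell_1,\ell_2,\dots$ be their lines.

Call $z_j$ *exposed* if $\ell_j$ crosses $\ell_i$ for every $i<j$. Let $\Lambda_+(s)$ be the set of lines of the exposed points. Define $\Lambda_-(s)$ in the same way, using the other direction. The *width* of $s$ is
$$w(s)=\max\{\,|\theta_\ell-\theta_{\ell'}| : \ell\in\Lambda_-(s),\ \ell'\in\Lambda_+(s)\,\}.$$

Every line in $\Lambda_+(s)$ equals or crosses $\ell_1$, so its direction is within $2\epsilon$ of $\theta(z_+)$. The same holds at the other end. Hence
$$w(s)\text{ is within }4\epsilon\text{ of }|\theta(z_+)-\theta(z_-)|.\tag{4.3}$$

We call $s$ *wide* if $w(s)>\pi/2$, and *narrow* otherwise. A tile is *bad* if one of the following holds:

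* it contains a vertex of its triangle;
* it meets all three edges of its triangle;
* it contains no vertex and has exactly two segments, one wide and one narrow.

In the last case we call the tile *mixed*. We make these definitions for every $x\in\mathcal X$. They are invariant under $\Delta$, since width depends only on angles between lines as seen from $x$.

**Lemma 4.5.** *A triangle of $\widehat{\mathcal T}$ contains at most seven bad tiles, counting the tiles of all the sets $V_x$ together.*

*Proof.* At most three tiles contain a vertex. Any two tiles in the triangle are separated by a chord, and one side of that chord meets only two edges. So at most one tile meets all three edges. It remains to show that at most one mixed tile joins any given pair of edges.

Consider a segment of a mixed tile, and let $a$ and $b$ be the lines at its endpoints. Apply (4.3) to the wide segment of the tile, Lemma 4.4 to the two sides of the tile that join its segments, and then (4.2). This gives
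$$|\theta_a-\theta_b|\ \ge\ \pi/2-4\epsilon-24\epsilon-2\epsilon\ >\ 2\epsilon .$$
By (4.1),
$$\text{no line of }\mathcal L\text{ has a point in common with both }a\text{ and }b.\tag{4.4}$$
This conclusion no longer refers to $x$.

Now suppose that two mixed tiles $C$ and $C_2$ join the edges $uv$ and $uw$, with $C$ nearer to $u$. Let $s,s_2$ be their segments on $uv$, and $s',s_2'$ their segments on $uw$. We show that $s$ and $s'$ have the same exposed lines in each direction.

First look towards $u$. No chord crosses $C$, and chords are normal. So the chords match the points between $u$ and $s$ bijectively with the points between $u$ and $s'$. Chords of equal or disjoint lines do not meet, so they occur in the same order on both edges. A point is exposed exactly when no earlier point belongs to an equal or disjoint line. Hence the exposed lines agree.

Now look away from $u$. In the same way, the chords match the points between $s$ and $s_2$ with those between $s'$ and $s_2'$, and the matching preserves being exposed. Let $a$ and $b$ be the lines at the near and far ends of $s_2$. An exposed point at or beyond the far end would have a line that crosses $a$ and that equals or crosses $b$. This is ruled out by (4.4). The same applies to $s_2'$, so again the exposed lines agree.

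Thus $w(s)=w(s')$, contradicting the assumption that $C$ is mixed. ∎

### 4.4. The cocycle

Return to a fixed $x$. We define a real 1-cochain $\omega$ on the complex of polygons.

* On a 1-cell outside $V$, let $\omega$ be the integral of $d\theta$.
* On a segment containing a vertex of $\widehat{\mathcal T}$, let $\omega=0$.
* On a narrow segment, let $\omega$ be the representative of $\theta(z_+)-\theta(z_-)$ of least absolute value.
* On a wide segment, let $\omega$ be the representative of $\theta(z_+)-\theta(z_-)+\pi$ of least absolute value.

By (4.3), $|\omega(s)|\le\pi/2+4\epsilon$ for every segment $s$. The value changes sign when the orientation of $s$ is reversed.

**Lemma 4.6.** *The coboundary $\delta\omega$ vanishes on every polygon other than the bad tiles.*

*Proof.* If a polygon is not a tile, then $\theta$ is defined on all of it, so $\delta\omega$ vanishes there.

Let $C$ be a tile that is not bad. If it has no segments, then $\delta\omega(C)=0$ by Lemma 4.4. If it has one segment, then the ends of that segment are joined by a path in the frontier. Its width is then at most $16\epsilon$, so it is narrow. If $C$ has two segments, they are both wide or both narrow.

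In the last two cases $C$ has an even number of wide segments, so $\delta\omega(C)\in2\pi\mathbb Z$. On the other hand,
$$|\delta\omega(C)|\le2\,(12\epsilon+\pi/2+4\epsilon)<2\pi .$$
So $\delta\omega(C)=0$. ∎

*Proof of Proposition 4.1.* Form a finite graph with a vertex for each region of $V$, and an edge $C^*$ for each tile $C$, joining its two regions. Orient $C^*$ dually to $C$, and set
$$\zeta=\sum_C\delta\omega(C)\,C^* .$$
When we sum $\delta\omega$ over the tiles of a region, the segments cancel. What remains is the integral of $d\theta$ over the frontier, which is zero by Lemma 4.4. Thus $\zeta$ is a cycle. By Lemma 4.6, it is supported on the bad tiles.

Map the graph to the dual 1-skeleton of $\widehat{\mathcal T}$ in the obvious way. We claim that the image of $\zeta$ is non-zero in $H_1(\widehat M;\mathbb R)$.

Take a section of $\pi$ over a very large circle about $x$, and homotope it a bounded distance to a loop $\gamma$ in $\widehat{\mathcal T}^1$. This loop bounds a simplicial 2-chain $S$, and $\theta$ has degree $\pm1$ on it. Up to sign, the intersection number of $\zeta$ with $S$ is
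$$\delta\omega(S)=\omega(\gamma)=\pm2\pi.$$
If $\zeta$ bounded a compact 2-chain, then this number would be zero once $\gamma$ was far enough away. This proves the claim.

There is therefore a closed path in the graph that uses only bad tiles and is essential in $\widehat M$. Each time it passes through a tetrahedron $\sigma$, replace that passage by a path in the corresponding region of $\partial\sigma$. We can take this path to run in straight lines between barycentres of tiles and midpoints of their segments. The homotopy class does not change, since $\sigma$ is a ball.

Project the resulting loop to $M$. It is essential, and it misses the image of $F$. It lies in the embedded graph obtained by joining the barycentre of each tile to the midpoints of its segments, and it uses only tiles that share a region with a bad tile.

There are $2t$ triangles in $\mathcal T$, so by Lemma 4.5 there are at most $14t$ bad tiles in $M$. By Lemma 4.4, each shares a region with at most seven tiles, including itself. So the loop lies in a subgraph involving at most $98t$ tiles. As this subgraph carries an essential loop, it contains an essential embedded cycle. This cycle is the required knot $K$. ∎

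## 5. Existence of a short band

*Proof of Theorem 1.3.* Suppose first that the base is not a sphere with three cone points. Then it contains an essential two-sided simple closed curve, and the vertical torus over this curve is incompressible. Normalise the torus and remove a thin neighbourhood of it. Some component $Y$ of the remainder has a base with $\chi<0$, and Proposition 3.1 gives a short band.

Now suppose the base is a sphere with three cone points. As it is not exceptional, Proposition 4.1 gives a short knot $K$. Let $X$ be its exterior. We may take $X$ to be a subcomplex of a refinement $\mathcal T'$ of polynomial size.

Since $K$ does not lie in a ball, $X$ is irreducible. Its fundamental group has a subgroup $\Gamma\cong\mathbb Z^2$ that injects into $\pi_1M$. In particular $X$ is not a solid torus, so its boundary is incompressible.

By the characteristic submanifold theorem [JS, Jo], $\Gamma$ is conjugate into the group of a Seifert fibered JSJ piece of $X$, of a JSJ torus, or of $\partial X$. Every embedded torus in $M$ is compressible by (S1), so it has cyclic image in $\pi_1M$. Hence $\Gamma$ is carried by a Seifert fibered piece $Y$.

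The base orbifold of $Y$ has boundary, so its fundamental group is virtually free. Thus $\Gamma$ contains a non-zero power of the fiber of $Y$. This fiber therefore has infinite order in $\pi_1M$.

A compressible torus in an irreducible manifold either bounds a solid torus or lies in a ball. No component of $\partial Y$ lies in a ball, since each contains a fiber. So each bounds a solid torus. That solid torus cannot contain $Y$, which carries $\Gamma$. It must contain $K$, because $\partial Y$ is incompressible in $X$.

It follows that $M=Y\cup W$ for a single solid torus $W$. The fiber of $Y$ is not a meridian of $W$, so the fibration extends over $M$. The base of $Y$ has $\chi<0$, because $\pi_1Y$ surjects onto $\pi_1M$, which is not virtually abelian.

Normalise the incompressible torus $\partial Y$ in $X$. It is then a normal surface in $\mathcal T'$. Proposition 3.1, applied to $\mathcal T'$, gives the band. ∎

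## 6. Recognising Seifert fibered spaces is in NP

In this section $M$ is closed until the final subsection. Each certificate includes an orientation of $M$.

### 6.1. Hyperbolic bases that are not exceptional

**Proposition 6.1.** *If $M$ is Seifert fibered over a hyperbolic orbifold that is not exceptional, then its oriented Seifert data has polynomial size and can be certified in polynomial time.*

*Proof.* Let the claimed data be $[B;\beta_1/\alpha_1,\dots,\beta_n/\alpha_n;e]$. The verifier first checks that it describes a hyperbolic base. Let $m$ be the least integer that is at least $3$ and differs from every $\alpha_i$, so $m\le n+3$. Let $B^\circ$ be $B$ with an open disc removed.

Suppose $R$ is an annulus that is a subcomplex of a refinement $\mathcal T'$. Let $K$ be one of its boundary circles, and let $X$ be the exterior of $K$ in the second barycentric subdivision of $\mathcal T'$. Let $\phi$ be the longitude $R\cap\partial X$. Let $\mu$ be the meridian, oriented so that $(\mu,\phi)$ is positive.

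Take the oriented fibered solid torus with invariant $1/m$. Glue a vertical annulus in its boundary to a neighbourhood of $\phi$ in $\partial X$, respecting orientations, and call the result $Z$. A triangulation of $Z$ can be built in polynomial time. The added singular fiber will record both the fiber slope and the orientation.

The certificate consists of:

1. a certified refinement $\mathcal T'$ and an annulus $R$ in it;
2. a certificate, from Theorem 2.2(1), that $Z\cong[B^\circ;\beta_1/\alpha_1,\dots,\beta_n/\alpha_n,1/m]$;
3. a mod 2 simplicial 1-cocycle $\nu$ on $M$ with $\nu(\phi)=0$.

Let $\mathbb Q_\nu$ be the rationals twisted by $(-1)^\nu$. This coefficient system is trivial on $\partial X$. The verifier checks the listed items, and also checks by linear algebra that
$$\phi\neq0\quad\text{and}\quad\mu=e\phi\qquad\text{in }H_1(X;\mathbb Q_\nu).\tag{6.1}$$

**Claim 1.** *For the true data of $M$, such a certificate exists and has polynomial size.*

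Take $R$ to be the band from Theorem 1.3. Then $K$ and $\phi$ are regular fibers, so $Z$ is as described.

Let $\nu$ represent the orientation character of $B$. The class $\phi$ is non-zero, as one sees in the cover defined by $\nu$, where the base is orientable and has boundary. Choose a section having $\mu$ as one of its boundary curves. Its twisted fundamental class gives the relation $\mu+\sum d_i=0$. Together with $\alpha_id_i+\beta_i\phi=0$, this gives $\mu=e\phi$.

The group $H_1(X)/\langle\phi\rangle$ has torsion of order $\prod\alpha_i$, and its rank bounds the genus of $B$. The number $e$ is determined by the linear system (6.1). So the data has polynomial size.

**Claim 2.** *If the checks succeed, then $M$ has the claimed oriented data.*

Push $\partial X$ slightly into $X$. The resulting torus cuts $Z$ into a copy of $X$ and a manifold $C$. The latter fibers over an annulus with one cone point, with invariant $1/m$ and fiber $\phi$.

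The torus is incompressible in $C$. Suppose it compresses in $X$. As $Z$ is irreducible, $X$ is then a solid torus, and $Z$ is a union of two solid tori along an annulus. So $Z$ fibers over a disc with at most two cone points. This contradicts (S1), since the claimed base of $M$ is hyperbolic.

The torus is therefore vertical in $Z$ after an isotopy. Applying (S1) to $C$, we see that $X$ is Seifert fibered with fiber $\phi$. The oriented data of $Z$ is that of $X$ together with $1/m$.

The negative of the data in item 2 does not contain the invariant $1/m$, by the choice of $m$. So the homeomorphism in item 2 preserves orientation, and $X$ has oriented data $[B^\circ;\beta_1/\alpha_1,\dots,\beta_n/\alpha_n]$. Since $\mu$ meets $\phi$ once, the fibration extends to $M$ with no new singular fiber.

For $g\in\pi_1X$ we have $g\phi g^{-1}=\phi^{\pm1}$, where the sign is the orientation character of $B$ at $g$. In twisted homology the left side represents $(-1)^{\nu(g)}\phi$. Thus $\phi\ne0$ forces $\nu$ to represent that character. By the computation in Claim 1, the number $e$ in (6.1) is the Euler number of $M$. ∎

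### 6.2. Exceptional bases

**Proposition 6.2.** *The conclusion of Proposition 6.1 also holds when the base is exceptional.*

*Proof.* The certificate consists of:

1. a regular cover $M'\to M$, with its deck group $G$;
2. for each cyclic subgroup $C\le G$, including the trivial one, the oriented data of $M'/C$, certified as in Proposition 6.1.

The verifier checks that the base of $M'$ is an orientable surface $\Sigma$ with no cone points. It also checks that the base of each $M'/C$ is orientable and has orbifold Euler characteristic $\chi(\Sigma)/|C|$.

**Claim 1.** *Such a certificate exists with $|G|$ bounded.*

For each of the finitely many exceptional triangle groups $\Delta$, fix a torsion-free normal subgroup $\Delta_0$ of finite index. Let $\Delta_1$ be the kernel of $\Delta_0\to H_1(\Delta_0;\mathbb Z/42)$, and let $G=\Delta/\Delta_1$. Take $M'$ to be the pullback of $M$ to $\Sigma=\mathbb H^2/\Delta_1$.

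Since $G$ contains $(\mathbb Z/42)^2$, every cyclic subgroup $C$ has index at least $42$. A hyperbolic triangle orbifold has $-1<\chi\le-1/42$. Hence $\chi(\Sigma/C)\le-1$, so $\Sigma/C$ is not a triangle orbifold. Proposition 6.1 therefore applies to every $M'/C$.

**Claim 2.** *If the checks succeed, then $M$ is Seifert fibered and its data can be computed in polynomial time.*

By (S3), $M$ is Seifert fibered over a hyperbolic orbifold. Its fibration lifts to each $M'/C$, where by (S1) it has the certified data. So $G$ acts on $\Sigma$. The checks say that this action is faithful and preserves orientation. Thus the base of $M$ is orientable with $\chi=\chi(\Sigma)/|G|$, and $e(M)=e(M')/|G|$.

For a non-trivial cyclic subgroup $C$, let $n(C,b)$ count the points of $\Sigma$ that have stabiliser exactly $C$ and lie over a cone point with invariant $b/|C|$. The singular fibers of $M'/C$ of multiplicity $|C|$ correspond to the points fixed by $C$. By (S2), the number of them with invariant $b/|C|$ is
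$$\sum_{\substack{C'\ge C\\ C'\text{ cyclic}}}\ \ \sum_{\substack{b'\bmod|C'|\\ b'\equiv b\bmod|C|}}n(C',b').$$
These equations determine every $n(C,b)$, by downward induction on $|C|$.

The number of singular fibers of $M$ with invariant $b/\alpha$ is then $\frac{\alpha}{|G|}\sum_{|C|=\alpha}n(C,b)$. The cone orders and $\chi$ give the genus of the base. ∎

### 6.3. Euclidean bases

Recognition in this case is due to Jackson [J3]. We include a proof because we also need to name the manifold.

**Proposition 6.3.** *If $M$ is Seifert fibered over a Euclidean orbifold, then Seifert data for it has polynomial size and can be certified in polynomial time.*

*Proof.* The certificate consists of:

1. a regular cover $M'\to M$ with deck group $G$ of order at most six;
2. a normal torus in $M'$, with a certificate that its exterior is $T^2\times I$.

The verifier checks that $b_1(M')\ge2$. If $b_1(M')=2$, it also checks that $G$ acts faithfully on $H_1(M';\mathbb Q)$.

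For existence, let $G$ be the point group of the base, so that $M'$ is a circle bundle over a torus. Every incompressible torus in $M'$ has exterior $T^2\times I$. Now apply parts (1), (3) and (4) of Theorem 2.2.

Conversely, suppose the checks succeed. Then $M'$ is a torus bundle with $b_1\ge2$, so its monodromy is unipotent and it is a circle bundle over a torus. By (S3), $M$ is flat if $b_1(M')=3$, and is a Nil manifold otherwise. The six closed orientable flat manifolds are distinguished by their first homology.

In the Nil case, $G$ is the point group of the base of $M$. Its action on $H_1(M';\mathbb Q)$ determines which of the seven closed Euclidean orbifolds with only cone points occurs. Let $k$ be the order of the torsion of $H_1(M')$. For the orientation with $e>0$, we have $e=k/|G|$.

If every multiplicity is two, or there are no singular fibers, this determines the data. The other bases are $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$. For these, each $\beta_i$ can be taken to be $\pm1$. The congruence $e\equiv\sum\beta_i/\alpha_i\pmod1$ determines the invariants unless $e\in\mathbb Z$. In that case all the $\beta_i$ can be taken equal to one sign $\beta$, which remains to be found.

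Let $m=|G|\in\{3,4,6\}$. Choose $c\in\pi_1M$ mapping to a generator of $G$, and $y\in\pi_1M'$ that is non-zero in rational homology. Both can be chosen of polynomial length. Write
$$c^m=h^u,\qquad[y,cyc^{-1}]=h^v .$$

The element $c$ projects to a rotation through $\pm2\pi/m$ about a cone point of order $m$. So $u\equiv\pm\beta\pmod m$, with the sign determined by the sense of the rotation. The elements $y$ and $cyc^{-1}$ project to translations that differ by this rotation. The commutator of two such elements is $h$ raised to $k$ times the signed area they span, up to a fixed sign. So the sign of $v$ is also determined by the sense of the rotation. Hence
$$u\cdot\operatorname{sign}(v)\equiv\kappa\beta\pmod m,$$
where $\kappa=\pm1$ is a constant fixed by our orientation conventions. It suffices to compute $(u,v)$ up to an overall sign.

Compute a surjection $\pi_1M'\to\mathbb Z^2$. Lift it to a homomorphism into the group of unipotent upper triangular $3\times3$ rational matrices, by solving linear equations for the corner entries of the generators. Since
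$$\pi_1M'\cong\langle a,b,h\mid[a,b]=h^k,\ h\text{ central}\rangle,$$
a lift exists, and every lift sends $h$ to a central matrix with corner entry $\pm1/k$. Evaluating the lift on $c^m$ and $[y,cyc^{-1}]$ gives $\pm(u,v)$ in polynomial time. ∎

### 6.4. Proofs of the main results

*Proof of Theorems 1.1 and 1.2.* Let $M$ be Seifert fibered. If it has boundary, apply Theorem 2.2(1). If it is closed with hyperbolic or Euclidean base, apply Proposition 6.1, 6.2 or 6.3.

Otherwise $M$ is elliptic, $S^1\times S^2$, or $\mathbb{RP}^3\#\mathbb{RP}^3$. The first two cases are covered by Theorem 2.2(2). The last is the only closed orientable manifold that has finite first homology and is double covered by $S^1\times S^2$, and we certify it in that way.

In every case, an accepted certificate proves that $M$ is Seifert fibered and supplies data for it. This proves Theorem 1.1 and the first part of Theorem 1.2. To certify either answer to the naming or homeomorphism problem, certify data for each triangulation and compare using (S4). ∎

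*Proof of Corollary 1.4.* By geometrisation, a closed orientable 3-manifold fails to be hyperbolic exactly when it is Seifert fibered, irreducible and toroidal, or reducible. In the first case we use Theorem 1.1. The other two cases are handled as in [HH].

If $M$ is irreducible and toroidal, give the normal torus from Theorem 2.2(3). Triangulate its exterior, and certify by Theorem 2.2(5) that the boundary of the exterior is incompressible. This exhibits a subgroup $\mathbb Z^2\le\pi_1M$.

If $M$ is reducible, give the normal sphere from Theorem 2.2(3) and cut along it. If the sphere is non-separating, we are done. Otherwise cap off the two sides and certify that neither is $S^3$. This is the only step that uses the hypothesis on 3-sphere recognition. ∎

## References

[AHT] I. Agol, J. Hass and W. Thurston, *The computational complexity of knot genus and spanning area*, Trans. Amer. Math. Soc. 358 (2006).

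[Ba] F. Baroni, *Fibredness of 3-manifolds is in NP*, arXiv:2606.23284.

[BS] J. Baldwin and S. Sivek, *3-manifold decision problems and Riemann hypotheses*, arXiv:2611.06705.

[FHS] M. Freedman, J. Hass and P. Scott, *Least area incompressible surfaces in 3-manifolds*, Invent. Math. 71 (1983).

[HH] R. Haraway and N. Hoffman, *On the complexity of cusped non-hyperbolicity*, arXiv:1907.01675.

[HLP] J. Hass, J. Lagarias and N. Pippenger, *The computational complexity of knot and link problems*, J. ACM 46 (1999).

[Iv] S. Ivanov, *The computational complexity of basic decision problems in 3-dimensional topology*, Geom. Dedicata 131 (2008).

[J1] A. Jackson, *Recognition of Seifert fibered spaces with boundary is in NP*, arXiv:2306.04612.

[J2] A. Jackson, *Minimal triangulation size of Seifert fibered spaces with boundary*, arXiv:2301.02085.

[J3] A. Jackson, doctoral thesis, University of Oxford; as cited in [J1, §1].

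[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[JR] W. Jaco and J. H. Rubinstein, *PL minimal surfaces in 3-manifolds*, J. Differential Geom. 27 (1988).

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979).

[JT] W. Jaco and J. Tollefson, *Algorithms for the complete decomposition of a closed 3-manifold*, Illinois J. Math. 39 (1995).

[Ku] G. Kuperberg, *Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization*, Pacific J. Math. 301 (2019).

[L1] M. Lackenby, *The crossing number of composite knots*, J. Topol. 2 (2009).

[L2] M. Lackenby, *The efficient certification of knottedness and Thurston norm*, Adv. Math. 387 (2021).

[Li] T. Li, *An algorithm to find vertical tori in small Seifert fiber spaces*, Comment. Math. Helv. 81 (2006).

[LS] M. Lackenby and S. Schleimer, *Recognising elliptic manifolds*, Comment. Math. Helv. 101 (2026), 1–45.

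[Ma] B. Martelli, *An introduction to geometric topology*, arXiv:1610.02592.

[MS] W. Meeks and P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).

[Ru] J. H. Rubinstein, *An algorithm to recognise small Seifert fiber spaces*, Turkish J. Math. 28 (2004), 75–87.

[S1] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983).

[S2] P. Scott, *There are no fake Seifert fibre spaces with infinite $\pi_1$*, Ann. of Math. 117 (1983).

[Sch] S. Schleimer, *Sphere recognition lies in NP*, arXiv:math/0407047.

[Ze] R. Zentner, *Integer homology 3-spheres admit irreducible representations in $\mathrm{SL}(2,\mathbb C)$*, Duke Math. J. 167 (2018).
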